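\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\g{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fu{\mathfrak{u}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}
\newcommand\fo{\mathfrak{o}}
\newcommand\fgl{\mathfrak{gl}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\fsp{\mathfrak{sp}}
\newcommand\fosp{\mathfrak{osp}}
\newcommand\bU{\mathbf{U}}
\newcommand\bV{\mathbf{V}}
\newcommand\bL{\mathbf{L}}
\newcommand\bd{\mathbf{d}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\ve{\varepsilon}
\newcommand\hI{\hat I}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
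\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Weight modules of Lie superalgebras at infinity]{Simple weight modules with finite-dimensional weight spaces over classical Lie superalgebras at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple weight modules with finite-dimensional weight spaces over all classical Lie superalgebras at infinity, including the Lie algebras $\fsl(\infty)$, $\fo(\infty)$ and $\fsp(\infty)$. Neither integrability nor boundedness is assumed. We also determine the isomorphisms between these modules and single out the integrable ones.
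\end{abstract}

\maketitle

\section{Introduction}

Over a finite-dimensional reductive Lie algebra, the simple weight modules with finite-dimensional weight spaces were classified by Fernando \cite{Fer90} and Mathieu \cite{Mat00}. For the finite-dimensional classical Lie superalgebras see \cite{DMP00,GG18}. The study of weight modules over $\fsl(\infty)$, $\fo(\infty)$ and $\fsp(\infty)$ was begun by Dimitrov and Penkov \cite{DP99}, who showed that the usual parabolic induction theorem fails there. Dimitrov later outlined in lectures a classification of the simple $\fsl(\infty)$-modules with finite-dimensional weight spaces. To our knowledge no proof has appeared; see the introduction of \cite{GP20}. The integrable part of his statement is recorded, as a claim, in \cite[Section~3]{Cal18}.

The classifications proved so far assume that the weight multiplicities are bounded. Grantcharov and Penkov \cite{GP20} treated the three Lie algebras above. Calixto and Penkov \cite{CP20} classified the simple modules that are both bounded and integrable over the classical Lie superalgebras at infinity. Grantcharov, Penkov and Serganova \cite{GPS22} then removed integrability for $\fsl(\infty|\infty)$ and the orthosymplectic superalgebras, by a method that also applies to $\fsl(\infty|m)$.

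Here we remove both hypotheses, for all of these algebras. The precise form of the following statement is Theorem~\ref{thm:main}.

\begin{theo*}
Let $\g$ be a classical Lie superalgebra or Lie algebra at infinity. A simple weight $\g$-module has finite-dimensional weight spaces if and only if, up to change of parity, it is one of the following:
\begin{enumerate}
\item[(I)] the simple quotient of a module induced from a parabolic subalgebra whose Levi part is a sequence of finite blocks, where the first block carries any simple weight module with finite-dimensional weight spaces and the other blocks carry explicit multiplicity-free modules;
\item[(II)] an oscillator module of a general linear or orthosymplectic superalgebra;
\item[(III)] the natural module of an orthosymplectic or periplectic superalgebra, twisted in the latter case by a character.
\end{enumerate}
\end{theo*}

The only parameter that is not a set of indices or a number is thus one simple module over a finite-dimensional classical Lie superalgebra, and such modules are known. The integrable case of the theorem proves Dimitrov's claim. We do not study extensions between simple modules.

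Several ingredients come from earlier work. For integrable $\fsl(\infty)$-modules, construction (I) is Dimitrov's \cite[Section~3]{Cal18}, and it builds on infinite tensor products from \cite{DP99}. The reduction to Weyl and Clifford superalgebras is the method of \cite{GPS22} in the bounded case. Our proof rests on two further observations. The support of any simple weight module satisfies an exchange property. Moreover, finite multiplicities force linear relations among the operators $E_{ak}E_{kb}$ as $k$ varies. When infinitely many indices can be both raised and lowered, these relations put the quadratic oscillator relations into the annihilator. Otherwise the exchange property produces either the natural module or a parabolic subalgebra.

Section~\ref{sec:prel} fixes definitions and constructs the modules. Section~\ref{sec:lemmas} contains three general lemmas, and Section~\ref{sec:pointed} treats certain modules over $\fgl(p|q)$ and $\fq(n)$ with a one-dimensional weight space. The classification is proved in Section~\ref{sec:class} and specialized to integrable modules in Section~\ref{sec:int}. The Appendix gives generators for the kernel of the oscillator homomorphism.

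\medskip
\noindent\textbf{Notation.} We work over $\C$. Modules are $\Z_2$-graded, $\Pi$ is the change of parity, and brackets and the word ``commute'' are understood in the super sense. We write $\bU(\fk)$ for the enveloping algebra of $\fk$, set $\bU:=\bU(\g)$, and indicate weight spaces by superscripts. ``Almost all'' means ``all but finitely many''.

\section{Preliminaries}\label{sec:prel}

\subsection{The Lie superalgebras}\label{sec:algebras}
Let $I=I_{\bar0}\sqcup I_{\bar1}$ be a countably infinite set of even and odd indices, and let $-I$ be a disjoint copy of it. Put $\hI:=I\sqcup -I$. In type $\fosp$ we also allow $\hI$ to contain one more index $0=-0$. Let $W$ be the superspace with basis $e_x$, $x\in\hI$, where $e_{\pm i}$ has the parity of $i$ and $e_0$ is odd. We give $W$ a nondegenerate even super skew-symmetric form with $(e_{-i},e_i)=1$ for $i\in I$ and $(e_x,e_y)=0$ for $y\ne-x$. Throughout, $\g$ is one of the following.

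\begin{itemize}
\item \emph{Type $\fgl$.} $\g=\fgl(I)$, spanned by the matrix units $E_{ij}$, $i,j\in I$. This gives $\fgl(\infty|m)$ for $0\le m\le\infty$.
\item \emph{Type $\fosp$.} $\g=\fosp(W)=S^2W$, with natural module $\bV=W$. Even indices are symplectic and odd indices are orthogonal. This gives $\fsp(\infty)$, $\fo_B(\infty)$, $\fo_D(\infty)$ and all the orthosymplectic superalgebras of \cite{CP20}. The index $0$ is present exactly in the series $B$.
\item \emph{Type $\fp$.} $I=I_{\bar0}$ and $\g=\fp(\infty)$. The natural module $\bV$ has a basis indexed by $\hI$, even on $I$ and odd on $-I$. In terms of its matrix units $m_{x,y}$, the superalgebra $\g$ is spanned by
\[
E_{ij}=m_{i,j}-m_{-j,-i},\qquad Z_{ij}=m_{i,-j}+m_{j,-i},\qquad Y_{ij}=m_{-i,j}-m_{-j,i}.
\]
\item \emph{Type $\fq$.} $I=I_{\bar0}$ and $\g=\fq(\infty)$, with even basis $E_{ij}$ and odd basis $F_{ij}$, where
\[
[F_{ij},E_{kl}]=\delta_{jk}F_{il}-\delta_{il}F_{kj},\qquad [F_{ij},F_{kl}]=\delta_{jk}E_{il}+\delta_{il}E_{kj}.
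\]
\end{itemize}

The diagonal Cartan subalgebra $\fh$ of $\g_{\bar0}$ has the usual basis $h_i$, $i\in I$, with dual functionals $\ve_i$. Set $h_{-i}:=-h_i$, $\ve_{-i}:=-\ve_i$, $\ve_0:=0$ and $\Lambda:=\bigoplus_{i\in I}\Z\ve_i$. For $\beta\in\fh^*$ and $x\neq0$ put $\beta_x:=\beta(h_x)$. Every root has the form $\ve_a+\ve_b$ with $a,b\in\hI$, and in types $\fgl$ and $\fq$ the indices $a,b$ have opposite signs. For every root $\ve_a+\ve_b$ and every $k\notin\{0,\pm a,\pm b\}$ we have
\begin{equation}\label{eq:bracket}
\g^{\ve_a+\ve_b}\subseteq[\g^{\ve_a+\ve_k},\g^{\ve_b-\ve_k}]+[\g^{\ve_b+\ve_k},\g^{\ve_a-\ve_k}].
\end{equation}
For $K\subseteq I$, let $\g(K)$ be the subalgebra of the same type built on the indices in $\pm K$, together with $0$ if it is present.

Call $C\subseteq\hI\setminus\{0\}$ \emph{pure} if $C\cap-C=\emptyset$ and $\ve_x-\ve_y$ is a root of $\g_{\bar0}$ for all $x\ne y$ in $C$. Then $\g_{\bar0}$ contains a Lie algebra $\fgl(C)$ with standard basis $E_{xy}$, where $E_{xy}$ has weight $\ve_x-\ve_y$ and $E_{xx}=h_x$. The element $E_{xy}$ commutes with $\g(K)$ if $x,y\notin\pm K$. The four sets $\pm I_{\bar0}$, $\pm I_{\bar1}$ are pure, and we call them the \emph{classes}.

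\begin{rem}
In types $\fgl$ and $\fp$, the paper \cite{CP20} works with $\g'=[\g,\g]$. This is the same problem. The root lattice embeds in $(\fh\cap\g')^*$, so a simple weight $\g'$-module becomes a $\g$-module as soon as one of its weights is extended to $\fh$. The weight spaces do not change, and two such extensions differ by a character of $\g$; compare \cite[Section~3]{CP20}.
\end{rem}

\subsection{Generalities on $\g$-modules}
A \emph{weight module} is a module on which $\fh$ acts semisimply. It has \emph{finite multiplicities} if its weight spaces are finite dimensional. If $M$ is a simple weight module and $0\neq v\in M^\nu$ is homogeneous, then $M^{\nu+\beta}=\bU^\beta v$. In particular, $M^\nu$ is a simple $\bU^0$-module. Conversely, if $\fh$ acts by $\nu$ on a simple $\bU^0$-module $N$, then the unique simple quotient of $\bU\otimes_{\bU^0}N$ is the only simple weight module with $\nu$-weight space $N$. The same holds for the subalgebras considered below.

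A module is \emph{integrable} if each element of $\g$ acts locally finitely. By the PBW theorem, this means that $\dim\bU(\g(K))v<\infty$ for all vectors $v$ and all finite $K$.

\subsection{Parabolic subalgebras with finite blocks}
A \emph{height function} is an odd function $\varphi:\hI\to\Z$ with finite fibres. We extend it additively to $\Lambda$ by $\varphi(\ve_x)=\varphi(x)$. The sign of $\varphi$ on the weights of $\g$ gives a decomposition $\g=\fu^-_\varphi\oplus\fl_\varphi\oplus\fu^+_\varphi$. Put
\[
K_n:=\{i\in I\mid|\varphi(i)|\le n\},\qquad B_n:=\varphi^{-1}(n).
\]
Then $\fl_\varphi=\fl_0\oplus\fl_1\oplus\cdots$, where $\fl_0=\g(K_0)$ and $\fl_n=\fl_\varphi\cap\g(K_n\setminus K_{n-1})$. For $n\ge1$ the roots of $\fl_n$ have the form $\ve_x-\ve_y$ with $x,y\in B_n$. In types $\fosp$ and $\fp$, the block $\fl_n$ is some $\fgl(p|q)$. In types $\fgl$ and $\fq$, it is some $\fgl(p|q)$ or $\fq(p)$, respectively, provided that all elements of $B_n$ have the same sign.

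For a simple weight $\fl_\varphi$-module $S$, let $\bL_\varphi(S)$ be the unique simple quotient of the module induced from $\fl_\varphi\oplus\fu^+_\varphi$, with $\fu_\varphi^+S=0$. A simple weight module $M$ has the form $\bL_\varphi(S)$ exactly when $\varphi(\nu-\mu)$ is bounded above for $\nu\in\Supp M$ and a fixed $\mu\in\Supp M$. In that case $S$ is the sum of the weight spaces at which the maximum is attained. We call it the \emph{$\varphi$-top} of $M$.

For $n\geq1$ define an additive map $D_n:\Lambda\to\Z$ by letting $D_n(\ve_x)$ be $1$ if $\varphi(x)\ge n$, be $-1$ if $\varphi(x)\le-n$, and be $0$ otherwise. Thus $\varphi=\sum_{n\ge1}D_n$.

\begin{lem}\label{lem:induced}
Let $\mu\in\Supp S$. Then $D_n(\nu-\mu)\le0$ for all $n\geq1$ and all weights $\nu$ of $\bL_\varphi(S)$. If $S$ has finite multiplicities, so does $\bL_\varphi(S)$.
\end{lem}
\begin{proof}
Each $D_n$ vanishes on the roots of $\fl_\varphi$. For a root $\alpha=\ve_x+\ve_y$ of $\fu_\varphi^-$ we have $\varphi(x)<\varphi(-y)$. Hence $D_n(\alpha)\le0$ for all $n$, with strict inequality for $n=\max(|\varphi(x)|,|\varphi(y)|)$. Since $\bL_\varphi(S)=\bU(\fu^-_\varphi)S$, the first claim follows.

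Fix $\nu$, and choose $N$ with $D_n(\nu-\mu)=0$ for $n>N$. A monomial in $\bU(\fu^-_\varphi)$ that contributes to the weight $\nu$ involves only root vectors of $\g(K_N)$, and its length is at most $|\varphi(\nu-\mu)|$. There are finitely many such monomials, and each contributes the image of one weight space of $S$.
\end{proof}

Let $f:\Z\to\Z$ be odd and nondecreasing with finite fibres, and put $\psi=f\circ\varphi$. By Lemma~\ref{lem:induced}, $\bL_\varphi(S)$ has a $\psi$-top $T$, so $\bL_\varphi(S)\cong\bL_\psi(T)$. Here $T$ is the simple quotient of the $\fl_\psi$-module parabolically induced from $S$. We call $(\psi,T)$ a \emph{coarsening} of $(\varphi,S)$. It merges consecutive blocks, finitely many at a time.

\subsection{Oscillator modules}\label{sec:osc}
Let $\g$ be of type $\fgl$ or $\fosp$; here $I$ may also be finite. Let $\cD$ be the superalgebra generated by $W$ with relations $[w,w']=(w,w')$. Write $\xi_i=e_i$, $\partial_i=e_{-i}$ and $N_i=\xi_i\partial_i$. In type $\fgl$, each $z\in\C$ defines a homomorphism
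\[
\pi_z:\bU\to\cD,\qquad E_{ij}\mapsto\xi_i\partial_j+(-1)^{|i|}z\,\delta_{ij},
\]
where $|i|$ is the parity of $i$. In type $\fosp$, symmetrization $S^2W\to\cD$ defines a homomorphism given on $\fgl(I)$ by the same formula with $z=\frac12$. We denote it by $\pi_{1/2}$, and in this type $z$ always equals $\frac12$. The image $\cA$ of $\pi_z$ is spanned by the monomials with equally many $\xi$'s and $\partial$'s in type $\fgl$, and by the monomials of even length in type $\fosp$. In both cases $\cA^0$ is generated by the commuting elements $N_i$.

We call the even indices \emph{bosonic} and the odd ones \emph{fermionic}. Reversing all parities does not change $\fgl(I)$, so in type $\fgl$ there are two conventions, and we allow both.

Let $t\in\C^I$ satisfy $t_i\in\{0,1\}$ for all fermionic $i$. The \emph{oscillator module} $X(t,z)$ is the simple weight $\cA$-module generated by an even vector $v_t$ with $N_iv_t=t_iv_t$ for all $i$. Up to $\Pi$, every simple weight $\cA$-module has this form, and its weight spaces are one dimensional. For $\beta$ in the root lattice, $\cA^\beta$ is spanned over $\cA^0$ by at most one monomial. Evaluating $\partial_i^r\xi_i^r$ and $\xi_i^r\partial_i^r$ on $v_t$ shows that $\cA^\beta v_t\ne0$ if and only if $t'=t+\beta$ satisfies
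\begin{equation}\label{eq:osc.supp}
t'_i\in\{0,1\}\ \text{ for fermionic }i,\qquad \bigl(t'_i\in\Z_{\ge0}\iff t_i\in\Z_{\ge0}\bigr)\ \text{ for bosonic }i.
\end{equation}

\subsection{The modules $M(\bd)$}
A \emph{block datum} $\bd$ consists of:
\begin{itemize}
\item a height function $\varphi$ such that $B_n$ is pure for every $n\ge1$;
\item a simple weight $\g(K_0)$-module $S_0$ with finite multiplicities;
\item for each $n\ge1$, a number $z_n\in\C$ and a tuple $t^n\in(\C\setminus\{0,-1\})^{B_n}$.
\end{itemize}
For $n\ge1$ let $S_n$ be the module $X(t^n,z_n)$ over $\fl_n=\fgl(B_n)$, with all indices of $B_n$ bosonic, and put $v_n:=v_{t^n}$. In type $\fq$ the third item is omitted: we require instead that $|B_n|=1$, and $S_n=\C v_n$ is the trivial $\fq(1)$-module.

Let $S$ be the direct limit of the modules $S_0\boxtimes\dots\boxtimes S_n$ under the maps $w\mapsto w\otimes v_{n+1}$. Since $\End S_n=\C$ for $n\geq1$, the $\fl_\varphi$-module $S$ is simple. Each weight space of $S$ has the dimension of a weight space of $S_0$. We set
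\[
M(\bd):=\bL_\varphi(S).
\]
By Lemma~\ref{lem:induced}, $M(\bd)$ has finite multiplicities.

\section{Three general lemmas}\label{sec:lemmas}

In this section $M$ is a simple weight module and $\Omega:=\Supp M$. The first two lemmas also hold for finite $I$. The first says that $\Omega$ satisfies an exchange axiom of the kind used for jump systems \cite{BC95}.

\begin{lem}\label{lem:exchange}
Let $\nu,\nu+\beta\in\Omega$ and $\beta_x>0$. Then $\nu+\ve_x+\ve_y\in\Omega$ for some $y\in\hI$ such that $y=0$ or $(\beta-\ve_x)_y>0$.
\end{lem}
\begin{proof}
Some product of homogeneous weight vectors of $\g$ has total weight $\beta$ and does not annihilate $M^\nu$. Choose one with the fewest factors. Interchanging adjacent factors changes it by a sign and by a shorter product of the same weight, so no reordering of it annihilates $M^\nu$. It therefore suffices to select some factors of total weight $\ve_x+\ve_y$, with $y$ as required, and to move them to the right.

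As $\beta_x>0$, one factor has a weight $\ve_x+\ve_y$. Suppose that the factors selected so far have total weight $\ve_x+\ve_y$ and that $y$ is not as required. Then $(\beta-\ve_x-\ve_y)_y<0$, so one of the remaining factors has a weight $-\ve_y+\ve_{y'}$. Selecting it changes the total to $\ve_x+\ve_{y'}$. This process must stop.
\end{proof}

\begin{lem}\label{lem:sl2}
Let $\{k,l\}$ be pure, $\gamma=\ve_k-\ve_l$ and $\nu\in\Omega$. If $\beta\in\Lambda$ and $\beta_k>\beta_l$, then
\[
M^{\nu+\beta}\subseteq E_{kl}M^{\nu+\beta-\gamma}+\bU^{\beta-\gamma}E_{kl}M^\nu .
\]
\end{lem}
\begin{proof}
The adjoint action on $\bU$ of the $\fsl(2)$ generated by $E_{kl},E_{lk}$ is locally finite, and $h_k-h_l$ acts on $\bU^\beta$ by a positive integer. Hence $\bU^\beta=[E_{kl},\bU^{\beta-\gamma}]$. Apply this to $M^{\nu+\beta}=\bU^\beta M^\nu$.
\end{proof}

Part (a) of the next lemma is a variant of \cite[Lemma~4.2]{GP20} and \cite[Lemma~A.1]{CP20}.

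\begin{lem}\label{lem:far}
Assume that $M$ has finite multiplicities, and let $\mu,\nu\in\Omega$ and $\rho\in\mu+\Lambda$. For every sufficiently large finite $K\subset I$ the following hold, where $\{k,l\}$ is any pure pair disjoint from $\pm K$.
\begin{enumerate}
\item[(a)] $\bU(\g(K))^{\mu-\nu}$ and $\bU^{\mu-\nu}$ induce the same maps $M^\nu\to M^\mu$.
\item[(b)] If $E_{kl}M^\mu\ne0$, then $E_{kl}$ is injective on $M^\nu$.
\item[(c)] If $\rho+\ve_k-\ve_l\in\Omega$, then $E_{kl}M^\mu\ne0$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) holds because the space of linear maps $M^\nu\to M^\mu$ is finite dimensional. If $E_{kl}$ kills a nonzero homogeneous $v\in M^\nu$, then it kills $\bU(\g(K))v\supseteq M^\mu$. This proves (b). For (c), take $K$ so large that $\rho-\mu$ is supported in $K$ and $M^\rho\subseteq\bU(\g(K))M^\mu$. If $E_{kl}M^\mu=0$, then also $E_{kl}M^\rho=0$, and Lemma~\ref{lem:sl2} with $\beta=\rho-\mu+\ve_k-\ve_l$ gives $M^{\rho+\ve_k-\ve_l}=0$.
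\end{proof}

\section{Pointed modules of $\fgl(p|q)$ and $\fq(n)$}\label{sec:pointed}

For simple Lie algebras, the simple modules with a one-dimensional weight space were classified by Britten and Lemire \cite{BL87}. We need a special case in the super setting.

\begin{prop}\label{prop:pointed}
Let $\fk$ be $\fgl(p|q)$ or $\fq(n)$, and let $N$ be a simple weight $\fk$-module. Suppose that $N^\mu=\C v$ with $v$ even and nonzero, and that $\mu+\alpha\in\Supp N$ for every root $\alpha$.
\begin{enumerate}
\item[(a)] If $\fk=\fq(n)$, then $n=1$ and $N$ is trivial.
\item[(b)] If $\fk=\fgl(p|q)$, then $pq=0$. Moreover, $N\cong X(t,z)$ with all indices bosonic, with $v$ corresponding to $v_t$, and with all $t_i\notin\{0,-1\}$.
\end{enumerate}
\end{prop}
\begin{proof}
Throughout, $a\neq b$ and $\alpha=\ve_a-\ve_b$.

(a) The odd operators $F_{aa}$ kill $v$, so $\mu=0$. Suppose $n\geq2$. By Lemma~\ref{lem:sl2}, $E_{ab}N^\nu\ne0$ whenever $\nu$ and $\nu+\alpha$ are weights. So $E_{ab}v\neq0$, and $v=E_{ab}w$ for some even $w\in N^{\mu-\alpha}$. The vector $F_{ab}w\in N^\mu$ is odd, hence zero. Therefore $F_{ab}v=E_{ab}F_{ab}w=0$, and $E_{ab}v=[F_{aa},F_{ab}]v=0$, a contradiction. Thus $n=1$ and $N=\C v$.

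(b) A \emph{path} from $b$ to $a$ is a product $\Gamma=E_{ai_1}E_{i_1i_2}\cdots E_{i_rb}$ with $r\geq0$ and $a,i_1,\dots,i_r,b$ distinct. A \emph{cycle} is such a product with $r\geq1$ and equal end indices. Reordering monomials and inducting on their length, we see that $\bU(\fk)^\alpha=\sum_\Gamma\Gamma\,\bU(\fk)^0$, and that $\bU(\fk)^0$ is generated by the $E_{ii}$ and the cycles. A path with $r\ge1$ commutes with $E_{ab}$ and equals $[E_{ab},E_{bi_1}E_{i_1i_2}\cdots E_{i_rb}]$. So again $E_{ab}N^\nu\ne0$ whenever $\nu$ and $\nu+\alpha$ are weights.

Hence $E_{ab}v\ne0$ and $v=E_{ab}w$ with $w\in N^{\mu-\alpha}$. This is impossible for odd $\alpha$, as then $E_{ab}^2=0$. So $pq=0$. For each path we have $\Gamma v=E_{ab}\Gamma w\in\C E_{ab}v$, and therefore $N^{\mu+\alpha}=\C E_{ab}v$. Likewise $w\in\C E_{ba}v$. Consequently the scalars $c_{ab}$ defined by $E_{ba}E_{ab}v=c_{ab}v$ are all nonzero. They satisfy $c_{ab}-c_{ba}=\mu_b-\mu_a$.

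For distinct $a,k,b$ define $z_{akb}\in\C$ by the equivalent equations
\begin{equation}\label{eq:pointed}
E_{kb}E_{ak}v=(\mu_k-z_{akb})E_{ab}v,\qquad E_{ak}E_{kb}v=(\mu_k-z_{akb}+1)E_{ab}v.
\end{equation}
Applying $E_{ka}$ to the first equation and $E_{bk}$ to the second gives
\[
c_{ak}=(\mu_k-z_{akb})(\mu_a-z_{kab}+1),\qquad c_{kb}=(\mu_k-z_{akb}+1)(\mu_b-z_{abk}).
\]
Computing $c_{ak}-c_{ka}$ and $c_{kb}-c_{bk}$ from these formulas yields $z_{akb}=z_{kab}=z_{abk}$. So $z_{akb}$ is symmetric in its three indices.

Let $d$ be a fourth index, and put $z=z_{akb}$, $z'=z_{akd}$, $w_1=E_{kd}E_{ab}v$ and $w_2=E_{kb}E_{ad}v$. Then $w_1\ne0$, since $E_{dk}E_{ba}w_1=c_{kd}c_{ab}v$. Evaluating $E_{kd}E_{kb}E_{ak}v$ in two ways by \eqref{eq:pointed} gives $(\mu_k-z)w_1=(\mu_k-z')w_2$. Interchanging $a$ and $k$ gives $(\mu_a-z)w_2=(\mu_a-z')w_1$. Hence $(\mu_k-z)(\mu_a-z)=(\mu_k-z')(\mu_a-z')$. Subtracting this from
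\[
(\mu_k-z)(\mu_a-z+1)=c_{ak}=(\mu_k-z')(\mu_a-z'+1)
\]
shows that $z=z'$. Thus all $z_{akb}$ equal one number $z$.

If there are only two indices $a,k$, choose $z$ to be a root of $c_{ak}=(\mu_k-z)(\mu_a-z+1)$. If there is only one index, choose $z=\mu_1-1$. In all cases put $t_i=\mu_i-z$. Since $c_{ak}=t_k(t_a+1)\neq0$, we have $t_i\notin\{0,-1\}$. These values of $c_{ak}$ and the equations \eqref{eq:pointed} determine the action of every cycle on $v$, and they also hold for $v_t\in X(t,z)$. So the two $\mu$-weight spaces are isomorphic $\bU(\fk)^0$-modules.
\end{proof}

\section{Classification results}\label{sec:class}

In Sections~\ref{sec:free}--\ref{sec:remaining}, $M$ is a simple weight $\g$-module with finite multiplicities, $\Omega=\Supp M$, and $\mu\in\Omega$ is fixed.

\subsection{Modules with a free set}\label{sec:free}
Call an infinite subset $C$ of $I_{\bar0}$ or of $I_{\bar1}$ \emph{free} if $E_{kl}M^\mu\ne0$ for all $k\ne l$ in $C$. In this subsection $C$ is a free set, all indices lie in $C$, and different letters denote different indices. By Lemma~\ref{lem:far}(b),
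\begin{equation}\label{eq:cancel}
\text{for each weight $\nu$, the operator $E_{kl}$ is injective on $M^\nu$ for all $k,l$ outside a finite set.}
\end{equation}
Set
\[
G^k_{ab}:=E_{ak}E_{kb},\qquad H^k_{ab}:=E_{kb}E_{ak}=G^k_{ab}-E_{ab},\qquad J_{abcd}:=E_{ab}E_{cd}-E_{ad}E_{cb}.
\]

\begin{lem}\label{lem:J}
Fix $a,b,c,d$.
\begin{enumerate}
\item[(a)] For each $\nu\in\Omega$ and almost all $k$, we have $E_{ab}G^k_{cd}=E_{cd}G^k_{ab}$ and $E_{ab}H^k_{cd}=E_{cd}H^k_{ab}$ on $M^\nu$.
\item[(b)] $J_{abcd}\in\Ann M$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) A direct calculation in $\bU$ gives
\[
[G^k_{ad},G^k_{cb}]=E_{ab}G^k_{cd}-E_{cd}G^k_{ab}=E_{ab}H^k_{cd}-E_{cd}H^k_{ab}.
\]
As $k$ varies, the restrictions of the $G^k_{ad}$ to $M^\nu\oplus M^{\nu+\ve_c-\ve_b}$ span a finite-dimensional space. Let it be spanned by the $G^l_{ad}$ with $l$ in a finite set $L\subset C\setminus\{a,b,c,d\}$. For $k\notin L$, each of these $G^l_{ad}$ commutes with $G^k_{cb}$. Hence $[G^k_{ad},G^k_{cb}]$ vanishes on $M^\nu$.

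(b) Fix $\nu\in\Omega$. Choose $f$ outside the finite set that \eqref{eq:cancel} attaches to $\nu+\ve_a+\ve_c-\ve_b-\ve_d$. Then choose $k$ outside this set, such that (a) holds for all quadruples taken from $a,b,c,d,f$. Omitting the superscript $k$, we have on $M^\nu$
\begin{align*}
E_{kf}E_{ab}H_{cd}&=E_{kd}E_{ab}H_{cf}=E_{kd}E_{cf}H_{ab}=E_{kb}E_{cf}H_{ad}=E_{kb}E_{ad}H_{cf}=E_{kf}E_{ad}H_{cb},\\
E_{fk}E_{ab}G_{cd}&=E_{ck}E_{ab}G_{fd}=E_{ck}E_{fd}G_{ab}=E_{ak}E_{fd}G_{cb}=E_{ak}E_{cb}G_{fd}=E_{fk}E_{cb}G_{ad}.
\end{align*}
In each line the second and fourth equalities follow from (a), and the others hold in $\bU$. Cancelling $E_{kf}$ and $E_{fk}$, and using (a) once more, we get $E_{ab}H_{cd}=E_{ad}H_{cb}$ and $E_{ab}G_{cd}=E_{ad}G_{cb}$ on $M^\nu$. The difference of these equations says that $J_{abcd}M^\nu=0$.
\end{proof}

\begin{lem}\label{lem:types}
Either $\g$ is of type $\fgl$, or $\g$ is of type $\fosp$ and $C\subseteq I_{\bar0}$.
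\end{lem}
\begin{proof}
By \eqref{eq:cancel}, some product $E_{ab}E_{cd}$ acts nontrivially. In each excluded case we show that all these products lie in $\Ann M$. We use that $\Ann M$ is stable under $\ad\g$, and we write $J=J_{abcd}$.

In type $\fq$, the element $u:=[F_{aa}+F_{bb},J]=E_{ad}F_{cb}-F_{ad}E_{cb}$ lies in $\Ann M$. Hence so does $[F_{cc}-F_{aa},u]=2E_{ad}E_{cb}$.

Now let $\g$ be of type $\fp$, or of type $\fosp$ with $C\subseteq I_{\bar1}$. There are root vectors $Z_{ij}=\eta Z_{ji}$ of weight $\ve_i+\ve_j$ with $[E_{ai},Z_{ij}]=Z_{aj}$. In type $\fp$ they are odd and $\eta=1$. In type $\fosp$ they are even and $\eta=-1$. In both cases
\[
[Z_{ds},[Z_{br},J]]=-\eta Z_{ar}Z_{cs}-Z_{as}Z_{cr}.
\]
So, modulo $\Ann M$, the product $Z_{ar}Z_{cs}$ is multiplied by $\eta$ under the transposition of $a,r$, and by $-\eta$ under the transposition of $r,s$. These transpositions are conjugate, hence $Z_{ar}Z_{cs}\in\Ann M$. Taking brackets with root vectors of weights $-\ve_b-\ve_r$ and $-\ve_d-\ve_s$ gives $E_{ab}E_{cd}\in\Ann M$.
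\end{proof}

In type $\fgl$ we now choose the convention in which $C$ is bosonic. In both remaining types $\bU^0$ is purely even, so all weight vectors of $M$ are homogeneous.

\begin{lem}\label{lem:traces}
There is $z\in\C$, equal to $\frac12$ in type $\fosp$, such that for all $a,b,k$ the following identities hold on $M$:
\begin{align}
E_{ak}E_{kb}&=(E_{kk}-z+1)E_{ab},\label{eq:R}\\
E_{ak}E_{ka}&=(E_{aa}-z)(E_{kk}-z+1).\label{eq:K}
\end{align}
\end{lem}
\begin{proof}
We have $[E_{kl},J_{aklb}]=(G^k_{ab}-E_{kk}E_{ab})-(G^l_{ab}-E_{ll}E_{ab})$. So the operator $R_{ab}:=G^k_{ab}-E_{kk}E_{ab}$ on $M$ does not depend on $k$. It therefore commutes with $\g(K)$ whenever $K$ is finite and $a,b\notin K$. Applying Lemma~\ref{lem:J}(a) to each weight space gives
\begin{equation}\label{eq:ratio}
E_{ab}R_{cd}=E_{cd}R_{ab}\quad\text{on }M.
\end{equation}

Fix $c,d$ such that $E_{cd}$ is injective on $M^\mu$. For each $v$ in a basis of $M^\mu$ choose $u_v\in\bU^{\ve_d-\ve_c}$ with $u_vE_{cd}v=v$, and define $\theta\in\End M^\mu$ on this basis by $\theta v=u_vR_{cd}v$. For $a,b$ outside a finite set,
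\[
R_{ab}v=u_vE_{cd}R_{ab}v=u_vE_{ab}R_{cd}v=E_{ab}\theta v.
\]
Let $1-z$ be an eigenvalue of $\theta$, and put $R'_{ab}:=R_{ab}-(1-z)E_{ab}$. Then $R'_{ab}$ kills an eigenvector of $\theta$ for all $a,b$ outside a finite set. This eigenvector generates $M$, so the same is true of every weight vector $w$, with a finite set depending on $w$. Now let $c,d$ be arbitrary. For $a,b$ outside a finite set, \eqref{eq:ratio} gives $E_{ab}R'_{cd}w=E_{cd}R'_{ab}w=0$. By \eqref{eq:cancel}, $R'_{cd}w=0$. This proves \eqref{eq:R}.

An equivalent form of \eqref{eq:R} is $E_{kb}E_{ak}=(E_{kk}-z)E_{ab}$. Using both forms and Lemma~\ref{lem:J}(b), we obtain on $M$
\[
E_{cd}E_{ak}E_{ka}=E_{ck}E_{ad}E_{ka}=(E_{aa}-z)E_{ck}E_{kd}=E_{cd}(E_{aa}-z)(E_{kk}-z+1).
\]
Cancelling $E_{cd}$ by \eqref{eq:cancel} gives \eqref{eq:K}.

In type $\fosp$, consider the symplectic transformation $e_i\mapsto e_{-i}$, $e_{-i}\mapsto-e_i$ for $i\in\{a,k,b\}$. It acts on $\bU$ as a product of exponentials of $\ad$-nilpotent even elements, so it preserves $\Ann M$. It sends $E_{ij}$ to $-E_{ji}$ for $i,j\in\{a,k,b\}$, and so turns \eqref{eq:R} into $E_{ka}E_{bk}=(E_{kk}+z-1)E_{ba}$. We also have $E_{ka}E_{bk}=(E_{kk}-z)E_{ba}$ and $E_{ba}M\ne0$. Hence $z=\frac12$.
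\end{proof}

\begin{prop}\label{prop:free}
If $M$ has a free set $C$, then $\g$ is of type $\fgl$ or $\fosp$, and up to $\Pi$ we have $M\cong X(t,z)$, where $C$ is bosonic and $t_k\notin\{0,-1\}$ for all $k\in C$.
\end{prop}
\begin{proof}
By Lemmas~\ref{lem:J}--\ref{lem:traces} and Proposition~\ref{prop:kernel} in the Appendix, $\ker\pi_z$ annihilates $M$. So $M$ is a simple weight $\cA$-module. Write it as $X(t,z)$ with $v_t\in M^\mu$. Since $E_{kl}v_t\neq0$ for all $k\neq l$ in $C$, condition \eqref{eq:osc.supp} gives $t_k\neq-1$ and $t_l\ne0$.
\end{proof}

\subsection{The natural module}

\begin{prop}\label{prop:natural}
Let $C$ be an infinite subset of a class, ordered as $\Z_{>0}$, such that $E_{kl}M^\mu=0$ for all $k>l$ in $C$. Suppose that both sets
\[
\Sigma^\pm:=\{\rho\in\mu+\Lambda\mid\rho\pm\ve_k\in\Omega\text{ for infinitely many }k\in C\}
\]
are nonempty. Then $\g$ is of type $\fosp$ or $\fp$, and $M\cong\bV$ up to $\Pi$ and a twist by a character.
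\end{prop}
\begin{proof}
The letters $k,l,m$ denote elements of $C$. By Lemma~\ref{lem:far}(c), for every $\rho\in\mu+\Lambda$,
\begin{equation}\label{eq:forbidden}
\rho+\ve_k-\ve_l\notin\Omega\quad\text{if $k>l$ and $l$ is sufficiently large.}
\end{equation}

First we show that $\Sigma^-\subseteq\Sigma^+$. Let $\rho\in\Sigma^-$ and $\rho'\in\Sigma^+$. Take a large $l$ with $\rho-\ve_l\in\Omega$, and any $k>l$ with $\rho'+\ve_k\in\Omega$. Apply Lemma~\ref{lem:exchange} with $\nu=\rho-\ve_l$, $\beta=\rho'-\rho+\ve_k+\ve_l$ and $x=k$. We get $\rho-\ve_l+\ve_k+\ve_y\in\Omega$, where $y=l$, or $y=0$, or $(\rho'-\rho)_y>0$. The last two options involve a finite set of $y$ that does not depend on $k$ and $l$, so \eqref{eq:forbidden} excludes them. Hence $\rho+\ve_k\in\Omega$, and $\rho\in\Sigma^+$. We also see that $\ve_k+\ve_l$ lies in the root lattice, which rules out types $\fgl$ and $\fq$.

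Next we show that $(\rho-\mu)_l\ge0$ for all $\rho\in\Sigma^+$ and $l\in C$. Suppose $(\rho-\mu)_l<0$. Take large $k>m>l$ with $\rho+\ve_k\in\Omega$. Apply Lemma~\ref{lem:sl2} with $\nu=\mu$, $\beta=\rho+\ve_k-\mu$ and $\gamma=\ve_m-\ve_l$. Since $E_{ml}M^\mu=0$, it gives $(\rho+\ve_l)+\ve_k-\ve_m\in\Omega$, contrary to \eqref{eq:forbidden}.

Now fix $\rho\in\Sigma^-$. Choose $l$ with $(\rho-\mu)_l=0$ and $\rho-\ve_l\in\Omega$, and a nonzero homogeneous $w\in M^{\rho-\ve_l}$. For $a\in\hI\setminus\{l\}$, the two claims above show that $\rho-\ve_l+\ve_a$ lies in neither $\Sigma^+$ nor $\Sigma^-$. Hence $\g^{\ve_a\pm\ve_k}w=0$ for almost all $k$. By \eqref{eq:bracket}, $\g^\alpha w=0$ for every root $\alpha$ with $\alpha_l\le0$.

In particular, $w$ is killed by the derived algebra of $\g(I')$, where $I'$ is $I$ with the index $\pm l$ removed. So the marks $\rho_i$, $i\in I'$, are all zero in type $\fosp$ and all equal in type $\fp$. Since there is more than one choice of $l$, this holds for all $i\in I$. After a twist by a character we may assume that $\rho=0$. Then $\C w$ and $\bV^{-\ve_l}$ are, up to parity, isomorphic modules over the subalgebra $\fh\oplus\bigoplus_{\alpha_l\le0}\g^\alpha$. The module induced from them has a one-dimensional weight space of weight $-\ve_l$, hence a unique simple quotient. Both $M$ and $\bV$ are this quotient, up to $\Pi$.
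\end{proof}

\subsection{The remaining case}\label{sec:remaining}
For $a\in\hI$ put
\[
O_a:=\{x\in\hI\setminus\{0\}\mid\mu+\ve_a+\ve_x\in\Omega\}.
\]

\begin{prop}\label{prop:blocks}
If $O_a\cap-O_b$ is finite for all $a,b\in\hI$, then $M\cong M(\bd)$ for some block datum $\bd$.
\end{prop}
\begin{proof}
\emph{Step 1: there is a set $P\subset\hI\setminus\{0\}$ that contains exactly one of $\pm i$ for each $i\in I$ and meets every $O_a$ in a finite set.}

Enumerate the sets $O_a$ as $O^1,O^2,\dots$. For $i\in I$ let $n(i)$ be the least $n$ such that $O^n$ contains $i$ or $-i$. It exists because $i\in O_{-i}$. Choose $y\in O^{n(i)}\cap\{\pm i\}$ and put $-y$ into $P$. Then $P\cap O^m\subseteq\bigcup_{n\le m}(O^m\cap-O^n)$, which is finite.

\emph{Step 2: there is a finite $F\subset P$ such that}
\begin{equation}\label{eq:F}
\mu+\ve_x+\ve_y\notin\Omega\quad\text{for all }x\in P\setminus F\text{ and all }y\in\hI\setminus(-P).
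\end{equation}

Choose one element in each nonempty class. Let $F_0$ be the finite set of those $x\in P$ that lie in $O_a\cup O_{-a}$ for a chosen $a$, or in $O_0$ if $0\in\hI$. Note that $\pm a\in O_{\mp a}$. Suppose $x,y\in P\setminus F_0$ and $\mu+\ve_x+\ve_y\in\Omega$. Let $a$ be the chosen element in the class of $x$. Lemma~\ref{lem:sl2}, with $\beta=\ve_x+\ve_y$ and $\gamma=\ve_x-\ve_a$, gives $y\in O_a$ or $x\in O_{-a}$, a contradiction. So $F:=F_0\cup\bigcup_{y\in F_0}(P\cap O_y)$ satisfies \eqref{eq:F}.

\emph{Step 3: a preorder.}

For $x,j\in P$ write $x\to j$ if $\mu+\ve_x-\ve_j\in\Omega$. This relation is reflexive, and by Step~1 each $j$ has finitely many predecessors $x$. We claim that
\begin{equation}\label{eq:trans}
x\to k\to j\ \text{ and }\ x\notin F\quad\Longrightarrow\quad x\to j .
\end{equation}
We may assume that $x,k,j$ are distinct. Apply Lemma~\ref{lem:exchange} with $\nu=\mu+\ve_k-\ve_j$ and $\beta=\ve_x+\ve_j-2\ve_k$. It gives $y\in\{-k,j,0\}$. If $y=-k$, then $x\to j$. If $y=j$, then $\mu+\ve_x+\ve_k\in\Omega$, contrary to \eqref{eq:F}. If $y=0$, then $\mu+\ve_x+\ve_k-\ve_j\in\Omega$. In this case apply Lemma~\ref{lem:exchange} again, with $\nu=\mu$. It gives $\mu+\ve_x+\ve_{y'}\in\Omega$ with $y'\in\{k,-j,0\}$, and \eqref{eq:F} forces $y'=-j$. This proves \eqref{eq:trans}.

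\emph{Step 4: the height function.}

By Lemma~\ref{lem:far}(a), there is a finite $K$ such that $\bU(\g(K))^0$ and $\bU^0$ have the same image in $\End M^\mu$. Let $A\subset P$ be the finite set of all predecessors of elements of $F\cup(P\cap\pm K)$. By \eqref{eq:trans}, $A$ contains every predecessor of each of its elements, and $\to$ is a preorder on $P\setminus A$. Since sets of predecessors are finite, the equivalence classes of this preorder are finite. For the same reason they can be listed as $B_1,B_2,\dots$ so that $x\to j$ with $x\in B_m$ and $j\in B_n$ implies $m\le n$. Let $\varphi$ be the height function that equals $0$ on $A$ and $n$ on $B_n$.

Suppose that $\alpha=\ve_x+\ve_y$ is a root with $\varphi(\alpha)>0$ and $\mu+\alpha\in\Omega$. We may assume $\varphi(x)>0$, so that $x\in P\setminus A$. By \eqref{eq:F}, $y=-j$ with $j\in P$. Then $x\to j$, so $\varphi(x)\le\varphi(j)$, a contradiction. Hence $\fu^+_\varphi M^\mu=0$. By the PBW theorem, $M\cong\bL_\varphi(S)$, where the $\varphi$-top $S$ contains $M^\mu$.

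\emph{Step 5: the module $S$.}

Since $\g(K)\subseteq\fl_0$, the algebras $\bU(\fl_0)^0$ and $\bU^0$ have the same image in $\End M^\mu$. For $n\ge1$, a homogeneous $u\in\bU(\fl_n)^0$ therefore commutes on $M^\mu$ with all of $\bU^0$, and in particular with itself. If $u$ is even, it acts as a scalar by Schur's lemma. If $u$ is odd, then $u^2$ acts as zero, so the kernel of $u$ is a nonzero submodule and $u$ acts as zero. Thus $\bU(\fl_n)^0$ acts on $M^\mu$ through a character.

Let $S_n$ be the simple weight $\fl_n$-module with an even one-dimensional weight space $\C v_n$ affording this character. Let $S_0$ be the simple weight $\fl_0$-module determined by the simple $\bU(\fl_0)^0$-module $M^\mu$. The direct limit of the $S_0\boxtimes\dots\boxtimes S_n$ along the vectors $v_n$ is a simple $\fl_\varphi$-module whose $\mu$-weight space is isomorphic to that of $S$. Hence it is isomorphic to $S$. In particular, $S_0$ has finite multiplicities.

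For $x,y\in B_n$ we have $x\to y$, so $\mu+\ve_x-\ve_y\in\Supp S$. In types $\fgl$ and $\fq$ this forces $x$ and $y$ to have the same sign. Thus $\fl_n$ is some $\fgl(p|q)$ or $\fq(p)$, and Proposition~\ref{prop:pointed} applies to $(S_n,v_n)$. It shows that $B_n$ is pure and that $(S_n,v_n)$ has the form required in a block datum.
\end{proof}

\subsection{Main results}

\begin{theo}\label{thm:main}
Let $\g$ be any of the Lie superalgebras of Section~\ref{sec:algebras}. A simple weight $\g$-module has finite-dimensional weight spaces if and only if, up to $\Pi$, it is isomorphic to one of the following:
\begin{enumerate}
\item[(I)] $M(\bd)$, for a block datum $\bd$;
\item[(II)] $X(t,z)$, where $\g$ is of type $\fgl$ or $\fosp$ and $t_i\notin\{0,-1\}$ for infinitely many bosonic $i$;
\item[(III)] $\bV$ in type $\fosp$, or a twist of $\bV$ by a character in type $\fp$.
\end{enumerate}
The three families are pairwise disjoint.
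\end{theo}
\begin{proof}
The listed modules have finite multiplicities by Section~\ref{sec:prel}. Conversely, let $M$ be simple with finite multiplicities. If all sets $O_a\cap-O_b$ are finite, then Proposition~\ref{prop:blocks} applies.

Otherwise there are $\rho,\rho'\in\mu+\Lambda$ and an infinite subset $C$ of $I_{\bar0}$ or $I_{\bar1}$ such that $\rho+\ve_k$ and $\rho'-\ve_k$ lie in $\Omega$ for all $k\in C$. Order $C$ as $\Z_{>0}$. By Ramsey's theorem, we can shrink $C$ to an infinite set for which one of the following holds:
\begin{itemize}
\item $C$ is free;
\item $E_{kl}M^\mu=0$ for all $k>l$ in $C$;
\item $E_{lk}M^\mu=0$ for all $k>l$ in $C$.
\end{itemize}
In the first case apply Proposition~\ref{prop:free}. In the other two, apply Proposition~\ref{prop:natural} to $C$ and to $-C$, respectively.

For a module in (II) or (III), every height function is unbounded above on $\Omega-\mu$, so the module is not in (I). A module in (II) has a free set, and a module in (III) does not.
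\end{proof}

\begin{prop}\label{prop:iso}
The isomorphisms within families {\rm(I)} and {\rm(II)} are as follows.
\begin{enumerate}
\item[(a)] Modules $\bL_\varphi(S)$ and $\bL_{\varphi'}(S')$ of dimension greater than one are isomorphic if and only if $(\varphi,S)$ and $(\varphi',S')$ are related by the equivalence relation generated by coarsening and by isomorphism of Levi modules.
\item[(b)] Modules $X(t,z)$ and $X(t',z')$ in family {\rm(II)} are isomorphic up to $\Pi$ if and only if they have the same bosonic indices, $z=z'$, the difference $t'-t$ lies in the root lattice, and \eqref{eq:osc.supp} holds.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Coarsening does not change the module. Conversely, let $M\cong\bL_\varphi(S)\cong\bL_{\varphi'}(S')$. Put $P_n=\{x\mid\varphi(x)\ge n\}$, and define $P'_n$ and $D_n'$ from $\varphi'$ in the same way as $P_n$ and $D_n$. For $\nu\in\Supp M$ and $a\in\hI$, the space $\g^{\ve_a+\ve_x}$ kills $M^\nu$ for almost all $x\in P_1\cup P'_1$. If $P_1\cap-P'_1$ were infinite, then by \eqref{eq:bracket} all root vectors would act as zero, and $M$ would be one dimensional. So $P_1$ and $P_1'$ differ by a finite set.

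We can therefore choose increasing sequences $(n_i)$ and $(m_i)$ with
\[
P_{n_1}\supseteq P'_{m_1}\supseteq P_{n_2}\supseteq P'_{m_2}\supseteq\cdots.
\]
Put $\psi=\sum_iD_{n_i}$, $\psi'=\sum_iD'_{m_i}$ and $\chi=\psi+\psi'$. These are height functions, and $M$ has a top for each of them by Lemma~\ref{lem:induced}. The $\psi$-top is a coarsening of both the $\varphi$-top and the $\chi$-top. The $\psi'$-top is a coarsening of both the $\varphi'$-top and the $\chi$-top.

(b) Let $\mu$ be a weight of a module in (II). Then $\mu\pm(\ve_k-\ve_l)$ are both weights for some bosonic $k\neq l$, and for no fermionic $k\neq l$. So the module determines its bosonic indices. It determines $z$ by \eqref{eq:R}. It is then a simple weight $\cA$-module, and so is determined up to $\Pi$ by any one of its weights.
\end{proof}

\section{Integrable modules}\label{sec:int}

Let $\bd$ be a block datum in which all $S_n$ are finite dimensional. Choose a Borel subalgebra in each $\fl_n$. Together with $\fu^+_\varphi$, these span a Borel subalgebra $\fb$ of $\g$. Let $\lambda\in\fh^*$ restrict on each block to the highest weight of $S_n$. We call $\bd$ \emph{dominant} if, for every $n$, the simple $\g(K_n)$-module with $(\fb\cap\g(K_n))$-highest weight $\lambda$ is finite dimensional. When $\g$ is a Lie algebra, this says that $\lambda$ is dominant integral for $\fb$.

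\begin{theo}\label{thm:int}
A simple weight $\g$-module is integrable and has finite-dimensional weight spaces if and only if, up to $\Pi$, it is isomorphic to one of the following:
\begin{enumerate}
\item[(a)] $M(\bd)$, where $S_0$ is finite dimensional, each $t^n$ with $|B_n|\geq2$ has all its entries in $\Z_{>0}$ or all its entries in $\Z_{<-1}$, and $\bd$ is dominant;
\item[(b)] a module $X(t,z)$ from family {\rm(II)}, where $\g$ is of type $\fgl$ and the bosonic entries of $t$ all lie in $\Z_{\ge0}$ or all lie in $\Z_{<0}$;
\item[(c)] a module from family {\rm(III)}.
\end{enumerate}
\end{theo}
\begin{proof}
We go through the families of Theorem~\ref{thm:main}. The modules in (III) are integrable.

Consider $X(t,z)$, and let $k\neq l$ be bosonic. In type $\fosp$, \eqref{eq:osc.supp} shows that $\xi_k^2$ or $\partial_k^2$ does not act nilpotently on $v_t$. In type $\fgl$, it shows that $E_{kl}$ acts nilpotently on $v_t$ if and only if $t_k\in\Z_{<0}$ or $t_l\in\Z_{\ge0}$. This holds for all bosonic $k\ne l$ exactly under the condition in (b). Under that condition, $\bU(\g(K))v_t$ is finite dimensional for all finite $K$. The same argument shows that a module $S_n$ with $|B_n|\ge2$ is finite dimensional exactly under the condition on $t^n$ in (a).

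Consider $M(\bd)$, and merge the blocks $0,\dots,n$. The new top is $M_n\boxtimes S_{n+1}\boxtimes\cdots$, where $M_n$ is the simple $\g(K_n)$-module with top $S_0\boxtimes\dots\boxtimes S_n$. The module $M(\bd)$ is the increasing union of the $\g(K_n)$-submodules $M_n\otimes v_{n+1}\otimes\cdots$. Hence it is integrable if and only if every $M_n$ is finite dimensional. This forces all $S_n$ to be finite dimensional, and then $M_n$ is the simple module with highest weight $\lambda$.
\end{proof}

For $\fsl(\infty)$, the modules in (a) are Dimitrov's modules, and those in (b) are the modules $S^\infty_AV$ and $S^\infty_AV_*$ of \cite{GP20}. Theorem~\ref{thm:int} therefore proves the claim recorded in \cite[Section~3]{Cal18}, provided that the modules $S_A^\infty V_*$ are added to the list given there.

\begin{cor}
Every simple integrable weight $\fq(\infty)$-module with finite-dimensional weight spaces is, up to $\Pi$, one of the bounded modules $S^\gamma\bV$ and $S^\gamma\bV_*$ of \cite[Theorem~5.12]{CP20}, where $\gamma$ is a strict partition, possibly empty.
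\end{cor}
\begin{proof}
The module is of the form (a), and $S_n$ is trivial for $n\ge1$. So it has $\fb$-highest weight $\lambda$, and almost all marks of $\lambda$ are zero. The order on $I$ defined by $\fb$ is isomorphic to $\Z_{>0}$, $\Z_{<0}$ or $\Z$. By \cite{Pen86}, dominance means that the differences of consecutive marks are nonnegative integers and that only zero marks may repeat. Hence $\lambda=(\gamma_1,\dots,\gamma_r,0,\dots)$ or $\lambda=(\dots,0,-\gamma_r,\dots,-\gamma_1)$, where $\gamma_1>\dots>\gamma_r>0$ are integers and $r\ge0$.
\end{proof}

\begin{example}
Let $\g=\fgl(\infty|m)$ with $2\le m<\infty$, and let $a\notin\Z$. Consider the Kac module induced from the one-dimensional $\g_{\bar0}$-module of weight $a\sum_{j\in I_{\bar1}}\ve_j$. It is a direct limit of typical Kac modules, so it is simple \cite{Kac78} and integrable. Up to a shift, its character is that of the exterior algebra of $V_*\otimes\C^m$, where $V_*$ is the conatural $\fgl(\infty)$-module. Its multiplicities are therefore finite, and they include $\binom{2r}{r}$ for every $r$. So it is an unbounded module of the form (a).
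\end{example}

\begin{rem}
Let $\g=\fgl(\infty|1)$, with the infinite class fermionic. Let the bosonic entry of $t$ be a non-integer, and let each of $0$ and $1$ occur infinitely often among the fermionic entries. By \eqref{eq:osc.supp}, $X(t,z)$ is integrable and multiplicity free, so it is of the form (a). Its restriction to $\fsl(\infty|1)$ appears to be missing from the list in Theorem~5.9 of the arXiv version of \cite{CP20}.
\end{rem}

\appendix
\section{}

We use the notation of Section~\ref{sec:osc}. The following statement is a filtered form of the second fundamental theorem of invariant theory.

\begin{prop}\label{prop:kernel}
Let $\g$ be of type $\fgl$ or $\fosp$, and let $C\subseteq I$ be an infinite set of bosonic indices. Then the two-sided ideal $\ker\pi_z$ is generated by the elements
\[
E_{ab}E_{cd}-E_{ad}E_{cb},\quad E_{ak}E_{kb}-(E_{kk}-z+1)E_{ab},\quad E_{ak}E_{ka}-(E_{aa}-z)(E_{kk}-z+1),
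\]
where different letters denote different elements of $C$.
\end{prop}
\begin{proof}
Identify $\g$ with $S^2W$ in type $\fosp$. In type $\fgl$, identify it with $W_+\otimes W_-\subset S^2W$, where $W_\pm$ is the span of the $e_x$ with $x\in\pm I$. Put $T=W^{\otimes4}$ and $T=(W_+\otimes W_-)^{\otimes2}$, respectively. Let $m:T\to S^2(\g)$ be the natural surjection, and let $\sigma$ be the supertransposition of the second and fourth factors of $T$.

The quotient of $S(\g)$ by the ideal generated by $m(1-\sigma)T$ is, in degree $r$, a space of coinvariants. It consists of the coinvariants of $W^{\otimes2r}$ under the symmetric group $\mathfrak S_{2r}$, or of $(W_+\otimes W_-)^{\otimes r}$ under $\mathfrak S_r\times\mathfrak S_r$. So this quotient is $\gr\cA\subset S(W)$. Also, $\pi_z$ maps $\C\oplus\g$ bijectively onto the part of $\cA$ of degree at most $2$. Hence for $\tau\in T$ there is a unique $q(\tau)\in\ker\pi_z$ of filtration degree at most $2$ with quadratic symbol $m(1-\sigma)\tau$. The map $q$ is $\g$-equivariant, and induction on the filtration degree shows that $q(T)$ generates $\ker\pi_z$.

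Next, $T$ is generated as a $\g$-module by the basis tensors whose four indices are distinct elements of $\pm C$. We prove this by downward induction on the number of distinct elements of $\pm C$ occurring in a basis tensor $\tau$. If that number is less than $4$, some factor $e_x$ of $\tau$ is repeated or has $x\notin\pm C$. Choose $a\in\pm C$, of the same sign as $x$ if $x\neq0$, such that neither $a$ nor $-a$ occurs in $\tau$. Replace this factor by $e_a$, obtaining $\tau'$. A root vector of weight $\ve_x-\ve_a$ sends $\tau'$ to a nonzero multiple of $\tau$, plus multiples of tensors obtained from $\tau'$ by replacing a factor $e_{-x}$ with $e_{-a}$. Both $\tau'$ and these tensors contain more distinct elements of $\pm C$ than $\tau$ does. This completes the induction.

Write $q(x_1,x_2,x_3,x_4)$ for $q(e_{x_1}\otimes\dots\otimes e_{x_4})$, where the $x_i$ are distinct elements of $\pm C$. It remains to show that these elements lie in the ideal generated by the listed ones. Suppose first that the signs are $(+,-,+,-)$. With $\tilde E_{ij}=E_{ij}-z\delta_{ij}$, we have
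\[
q(a,-b,c,-d)=(\tilde E_{ab}\tilde E_{cd}-\delta_{bc}\tilde E_{ad})-(\tilde E_{ad}\tilde E_{cb}-\delta_{cd}\tilde E_{ab}),
\]
where only $a\neq c$ and $b\ne d$ are assumed. This element is skew in $(a,c)$ and in $(b,d)$. So up to sign it is one of the three listed elements, according as $\{a,c\}\cap\{b,d\}$ has $0$, $1$ or $2$ elements. This settles type $\fgl$.

In type $\fosp$, the sign changes $e_k\mapsto e_{-k}$, $e_{-k}\mapsto-e_k$ for $k\in C$ preserve every two-sided ideal of $\bU$ and commute with $q$. They bring $(x_1,x_2,x_3,x_4)$ to the pattern $(+,-,+,-)$ unless $x_1=-x_3$ or $x_2=-x_4$. In these two cases use the identity
\[
q(x_1,x_2,x_3,x_4)=q(x_1,x_2,x_4,x_3)+q(x_1,x_3,x_2,x_4),
\]
which is checked on symbols. Since the $x_i$ are distinct, neither term on the right is exceptional.
\end{proof}

\end{document}
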